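\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\title{Unrefined $Sp(N)$ instanton counting and the Nawata--Zhu conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\e}{\mathsf{e}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\CT}{CT}

\begin{document}
\maketitle

\begin{abstract}
We prove a family of Dyson--Schwinger identities for the Nekrasov--Shadchin instanton integrals of the gauge groups $Sp(N)$ and $SO(M)$, and show that these identities determine the integrals. We then solve them in the unrefined limit. For $Sp(N)$ the partition function, with an arbitrary tautological insertion, is a sum of explicit products indexed by $N$ partitions and two strict partitions. This proves the formula conjectured by Nawata and Zhu, including its multiplicity coefficients, for every rank and every instanton number. We also deduce the four-dimensional formula, and the convergence of the five-dimensional series for $|q|\neq1$.
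\end{abstract}

\tableofcontents

\section{Introduction}

For the gauge group $U(N)$, Nekrasov's instanton partition function \cite{Nek} is a sum over $N$-tuples of partitions, and most of its applications start from that sum. For the other classical groups, Nekrasov and Shadchin \cite{NS} and Mari\~no and Wyllard \cite{MW} wrote the partition function as a contour integral. Choy \cite{Choy1,Choy2} identified the $K$-theoretic integral with the Hilbert series of the instanton moduli space, apart from a few small orthogonal groups. The groups that act on these ADHM data have finite centre. There is thus no stability parameter with which to resolve the moduli space, and the usual localization argument does not apply.

Evaluating these integrals in closed form is an old problem. In the unrefined limit $\epsilon_1+\epsilon_2=0$, Mari\~no and Wyllard found a sum over partitions for $SO(M)$. For $Sp(N)$ they found further poles, independent of the Coulomb parameters, and left open which of them contribute. The poles have since been studied order by order, for example in \cite{HKS,NOM}. In 2021 Nawata and Zhu \cite{NZ} gave the five-dimensional formula for $SO(M)$ and conjectured one for $Sp(N)$. It is a sum over $N+4$ partitions, weighted by powers of $2$ divided by binomial coefficients. They inferred these coefficients from residue computations, and tested the result against $Sp(1)\cong SU(2)$ up to $27$ instantons. The coefficients were later interpreted as a jumping of BPS states \cite{KLNY}, and Jiang \cite{Jiang} rewrote the formula so that they are absorbed in a limit. We know of no earlier proof.

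In this paper we prove the conjecture, in a form that allows any tautological insertion. We first fix notation. Virtual multisets are written as elements $E=\sum_zE_z[z]$ of the group ring $\ZZ[\CC^*]$, whose unit is $[1]=1$. We put
\[
\pr z=[z]+[z^{-1}],\qquad \e(E)=\prod_z(1-z)^{E_z}.
\]
Fix $N\ge0$, numbers $q,a_1,\dots,a_N\in\CC^*$ and a square root $p$ of $q$. We assume that
\begin{equation}\label{generic}
q\text{ is not a root of unity, and the $2N$ cosets }a_\alpha^{\pm1}q^{\ZZ}\text{ are distinct.}
\end{equation}
These cosets are then different from the four distinct cosets $\pm q^\ZZ$, $\pm pq^\ZZ$. We treat two cases together:
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&\text{gauge group}&\chi&G_k&\mathfrak g&B\\ \hline
C&Sp(N)&0&O(k)&\wedge^2V&S^2V\\
BD&SO(2N+\chi)&0\text{ or }1&USp(k),\ k\text{ even}&S^2V&\wedge^2V
\end{array}
\]
Here $V$ is the multiset of the $k$ eigenvalues of an element $g$ of the compact group $G_k$. The instanton number is $k$ in type $C$ and $k/2$ in type $BD$. Set $M=2N+\chi$ and $W=\chi+\sum_\alpha\pr{a_\alpha}$. We can write
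\begin{equation}\label{Vform}
V=V_0+\pr{w_1}+\dots+\pr{w_n},\qquad V_0=\delta_+[1]+\delta_-[-1],\qquad\delta_\pm\in\{0,1\},
\end{equation}
where $V_0$ labels the connected component of $g$, and $V_0=0$ in type $BD$. Let $R_k$ be the ring of class functions on $G_k$ which are Laurent polynomials in $w_1,\dots,w_n$ on each component. For $\psi\in R_k$ the \emph{Nekrasov--Shadchin integral} is
\begin{equation}\label{Z}
Z_k[\psi]=\int_{G_k}\psi(V)\,\frac{\e([q_1q_2]\mathfrak g)}{\e([q_1]B)\,\e([q_2]B)\,\e([v]WV)}\,dg,\qquad q_1=vq,\quad q_2=v/q,
\end{equation}
where $dg$ is the Haar probability measure. It is holomorphic in $v$ near $0$. The pure gauge theory is the case $\psi=1$. Fundamental matter and the discrete theta angle of $Sp(N)$ correspond to other choices of $\psi$. The unrefined limit is $v\to1$.

A partition is \emph{strict} if its parts are distinct, and $\ell(\nu)$ is the number of parts of $\nu$. Let $\F_k$ be the set of tuples $(\lambda^1,\dots,\lambda^N,\nu^+,\nu^-)$ of partitions with $2\sum_\alpha|\lambda^\alpha|+|\nu^+|+|\nu^-|=k$, where $\nu^\pm$ are strict in type $C$ and empty in type $BD$. We use the letter $V$ both for such a tuple and for the multiset
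\begin{equation}\label{Vfixed}
V=\sum_{\alpha=1}^N\sum_{(i,j)\in\lambda^\alpha}\pr{a_\alpha q^{i-j}}+\sum_{s=\pm1}\ \sum_{n\in\nu^s}\Bigl([sp^{n-1}]+[sp^{n-3}]+\dots+[sp^{1-n}]\Bigr).
\end{equation}
We call the last bracket a \emph{string} of length $n$ and sign $s$. Define
\begin{equation}\label{omega}
T(V)=\pr qB-2\mathfrak g+WV,\qquad \omega(V)=\frac{1}{2^{\ell(\nu^+)+\ell(\nu^-)}\,\e(T(V))}.
\end{equation}
The coefficient of $[1]$ in $T(V)$ is zero (Lemma \ref{trivial}), so $\omega(V)$ is finite and nonzero.

\begin{Theorem}[Fixed point formula]\label{main}
For every $k$ and every $\psi\in R_k$, the integral $Z_k[\psi]$ is a rational function of $v$ which is regular at $v=1$, and
\[
Z_k[\psi]\big|_{v=1}=\sum_{V\in\F_k}\omega(V)\,\psi(V).
\]
\end{Theorem}

In type $BD$ with $\psi=1$ this is the formula of \cite{MW,NZ}, which our argument covers at no extra cost. The main case is type $C$. To compare it with the conjecture, let $\vec\lambda$ be an $(N+4)$-tuple of partitions. Write $U_{\vec\lambda}$ and $\omega^{SO}_{\vec\lambda}$ for its multiset \eqref{Vfixed} and its weight \eqref{omega} for the gauge group $SO(2N+8)$. We regard $\omega^{SO}_{\vec\lambda}$ as a rational function of $a_{N+1},\dots,a_{N+4}$. The coefficients of Nawata and Zhu are
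\begin{equation}\label{coeff}
c(\lambda,a)=\begin{cases}
4^m\big/\binom{2m}{m},\quad m=\#\{i:\lambda_i\ge i\},& a=\pm1,\ \pm p,\\[3pt]
4^m\big/\binom{2m+1}{m},\quad m=\#\{i:\lambda_i\ge i+1\},& a=\pm q.
\end{cases}
\end{equation}

\begin{Theorem}[Nawata--Zhu formula]\label{NZthm}
In type $C$, for every $N$, $k$ and $\psi\in R_k$,
\[
Z_k[\psi]\big|_{v=1}=\sum_{\delta_+,\delta_-\in\{0,1\}}\omega(V_0)\sum_{2|\vec\lambda|+\delta_++\delta_-=k}\omega^{SO}_{\vec\lambda}\;\psi(V_0+U_{\vec\lambda})\prod_{\alpha=N+1}^{N+4}c(\lambda^\alpha,a_\alpha).
\]
Here $V_0=\delta_+[1]+\delta_-[-1]$, and the inner sum is evaluated at the point
\begin{equation}\label{frozen}
(a_{N+1},a_{N+2},a_{N+3},a_{N+4})=(p,\,-p,\,q^{\delta_+},\,-q^{\delta_-}),
\end{equation}
at which every $\omega^{SO}_{\vec\lambda}$ is regular.
\end{Theorem}

The conjecture of \cite[\S2.2]{NZ} is the case in which $\psi$ is constant on each component of $O(k)$; see Remark \ref{dictionary}. The binomial coefficients turn out to count the partitions that give the same strict partition.

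We do not classify the poles of \eqref{Z}. The proof rests instead on the following identities, which lower the instanton number and hold before the limit is taken. For $m\ge1$ put
\[
Y_V(x)=\e\bigl([x](W+(\pr q-\pr v)V)\bigr),\qquad h_m(x)=\frac{x^{-m}-x^m}{x^N(1-x)^{\chi}},
\]
\[
\gamma(w)=\begin{cases}\bigl((1-q_1w^{-2})(1-q_2w^{-2})(1-w^2)(1-v^2w^2)\bigr)^{-1}&\text{in type }C,\\
(1-q_1w^{2})(1-q_2w^{2})(1-w^{-2})(1-v^2w^{-2})&\text{in type }BD.\end{cases}
\]
Note that $h_m$ is a Laurent polynomial, divisible by $1-x^2$ in type $C$. Writing $\CT$ for the constant term of a Laurent expansion, define
\[
C_m(V)=\CT_{x=0}h_m(x)Y_V(x),\qquad (D_m\psi)(U)=\CT_{w=\infty}\frac{\gamma(w)\,h_m(vw)\,\psi(U+\pr w)}{Y_U(v/w)}.
\]
Then $C_m\in R_k[v^{\pm1}]$ and $D_m\psi\in R_{k-2}[v^{\pm1}]$. In type $C$, for $s=\pm1$, define also
\[
(I_s\psi)(U)=\psi(U+[s]),\qquad \kappa_{m,s}=\frac{h_m(sv)}{2(1-v^2)},
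\]
so that $I_s\psi\in R_{k-1}$ and $\kappa_{m,s}\in\CC[v^{\pm1}]$.

\begin{Proposition}[Dyson--Schwinger identities]\label{DS}
For $k,m\ge1$ and $\psi\in R_k$,
\begin{equation}\label{DSeq}
Z_k[C_m\psi]=Z_{k-2}[D_m\psi]+\sum_{s=\pm1}\kappa_{m,s}\,Z_{k-1}[I_s\psi],
\end{equation}
where $Z_{-1}=0$ and the last sum is present only in type $C$.
\end{Proposition}

The observable $Y$, and the cancellation of its poles against those of $1/Y$ at a lower instanton number, come from Nekrasov's theory of $qq$-characters \cite{qq}. Versions for orthogonal and symplectic groups are studied in \cite{HO,NZZ}. The technique of comparing residues on the two sides of the contour of a symmetric multiple integral is used by Dong and Wen \cite{DW} to prove $q$-hypergeometric identities. Here it is applied to one variable, and the terms at $0$ and $\infty$ are kept. The new observation is that the $C_m$ generate the unit ideal, even at $v=1$. Consequently \eqref{DSeq} has only one solution with given $Z_0$, and that solution is regular at $v=1$. The identities also determine the refined integrals, but we do not obtain a closed formula for those.

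The plan is as follows. We prove Proposition \ref{DS} in subsection \ref{s:proof}, illustrate it in subsection \ref{s:ex}, and prove the statement about the unit ideal in subsection \ref{s:unit}. Subsection \ref{s:weights} collects properties of the weights, and subsections \ref{s:main} and \ref{s:NZ} prove Theorems \ref{main} and \ref{NZthm}. Subsection \ref{s:app} treats the four-dimensional limit and convergence.

\section{The Dyson--Schwinger identities}

\subsection{The proof of the identities}\label{s:proof}

Both sides of \eqref{DSeq} are meromorphic near $v=0$. We may therefore assume that $v$ is real, positive, and smaller than all of $|q|^{\pm1}$ and $|a_\alpha|^{\pm1}$. We write $h=h_m$ and $\kappa_s=\kappa_{m,s}$.

In the coordinates \eqref{Vform}, Weyl's integration formula reads
\begin{equation}\label{weyl}
Z_k[\psi]=\sum_{V_0}\frac1{2^nn!}\oint_{|w_i|=1}\rho(V)\psi(V)\prod_{i=1}^n\frac{dw_i}{2\pi\sqrt{-1}\,w_i},
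\end{equation}
where $2n+\delta_++\delta_-=k$ and
\begin{gather*}
\rho(V)=J(V)\,\e\bigl([v^2]\mathfrak g-[v]\pr qB-[v]WV\bigr),\\
J(V)=\prod_{i<j}\e(\pr{w_i}\pr{w_j})\times\begin{cases}b(V_0)\prod_i\e(\pr{w_i}V_0)&\text{in type }C,\\ \prod_i\e(\pr{w_i^2})&\text{in type }BD.\end{cases}
\end{gather*}
Here $b(0)=1$, and $b(V_0)=\frac12$ for $V_0\neq0$. We have
\begin{equation}\label{squares}
\wedge^2(U+\pr w)=\wedge^2U+\pr wU+1,\qquad S^2(U+\pr w)=S^2U+\pr wU+1+\pr{w^2}.
\end{equation}
Since $[v]\pr v=1+[v^2]$, it follows that
\begin{equation}\label{addpair}
\rho(U+\pr w)=\rho(U)\,\frac{1-v^2}{(1-q_1)(1-q_2)}\cdot\frac{\beta(w)}{Y_U(vw)\,Y_U(v/w)},
\end{equation}
where $\beta(w)=1/\e([v]\pr q\pr{w^2})$ in type $C$ and $\beta(w)=\e((1+[v^2])\pr{w^2})$ in type $BD$.

In type $C$, let $U_0$ be the component label of $U$ and let $s=\pm1$. If $s$ does not occur in $U_0$, then $J(U+[s])=\frac12\e([s]U)J(U)$; when $U_0=[-s]$ this uses $\e([-1])=2$. Hence
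\begin{equation}\label{addone}
\rho(U+[s])=\frac{\rho(U)}{2(1-q_1)(1-q_2)\,Y_U(sv)}\qquad(s\notin U_0).
\end{equation}
If $s$ occurs in $U_0$, then $Y_U$ has a pole at $sv$, so $1/Y_U(sv)=0$.

\medskip
\noindent\textbf{Step 1: residues in $x$.} The function
\begin{equation}\label{y}
y_V(x)=\frac{Y_V(x)}{x^N(1-x)^\chi}=\prod_{\alpha}(x+x^{-1}-a_\alpha-a_\alpha^{-1})\prod_{z\in V}\frac{(1-qzx)(1-zx/q)}{(1-vzx)(1-zx/v)}
\end{equation}
is invariant under $x\mapsto1/x$, because $V$ is invariant under inversion. Hence so is the form $hY_V\,dx/x=(x^{-m}-x^m)\,y_V\,dx/x$. Its residues at $x$ and $1/x$ are therefore equal, including those at $0$ and $\infty$. Suppose that the $w_i^{\pm1}$ are distinct. The poles in $\CC^*$ are then simple and lie at $v^{\pm1}z$ for $z\in V$, and the residue theorem gives
\[
C_m(V)=-\sum_{z\in V}\Res_{x=vz}h(x)Y_V(x)\frac{dx}x.
\]
If $V=U+\pr w$, the term $z=w$ on the right equals
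\[
h(vw)\,Y_U(vw)\,\frac{(1-q_1)(1-q_2)}{1-v^2}\cdot\frac{(1-q_1w^2)(1-q_2w^2)}{(1-v^2w^2)(1-w^2)}.
\]
The last fraction is $\gamma(w)/\beta(w)$. If $V=U+[s]$ with $s\in V_0$, the term $z=s$ equals
\[
h(sv)\,Y_U(sv)\,\frac{(1-q_1)(1-q_2)}{1-v^2}.
\]
Put $F_U(w)=\gamma(w)h(vw)\psi(U+\pr w)/Y_U(v/w)$ and $U_i=V-\pr{w_i}$. By \eqref{addpair} and \eqref{addone},
\begin{equation}\label{split}
\rho(V)C_m(V)\psi(V)=\sum_{i=1}^n\rho(U_i)\bigl(F_{U_i}(w_i)+F_{U_i}(1/w_i)\bigr)+\sum_{s\in V_0}\kappa_s\,\rho(V-[s])\,\psi(V).
\end{equation}

\medskip
\noindent\textbf{Step 2: moving one contour to infinity.} Let $U$ be supported on the unit circle. By the choice of $v$, the poles of $1/Y_U(v/w)$ lie in $|w|<1$, and so do the solutions of $w^2=q_1$ and $w^2=q_2$. In type $C$ the factor $1-v^2w^2$ divides $h(vw)$. So in the region $1\le|w|<\infty$ the function $F_U$ has no poles in type $BD$, and at most simple poles at $w=\pm1$ in type $C$. There
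\[
\Res_{w=s}F_U(w)\frac{dw}w=-r_s(U),\qquad r_s(U)=\frac{\kappa_s\,\psi(U+2[s])}{(1-q_1)(1-q_2)\,Y_U(sv)}.
\]
In type $BD$ put $r_s=0$. The sum $F_U(w)+F_U(1/w)$ is regular at $\pm1$, since a function invariant under inversion has even order at these points. We may thus integrate it over $|w|=1+\varepsilon$ and then substitute $w\mapsto1/w$ in the second term:
\begin{align}
\oint_{|w|=1}\bigl(F_U(w)+F_U(1/w)\bigr)\frac{dw}{2\pi\sqrt{-1}\,w}
&=\Bigl(\oint_{|w|=1+\varepsilon}+\oint_{|w|=(1+\varepsilon)^{-1}}\Bigr)F_U(w)\frac{dw}{2\pi\sqrt{-1}\,w}\nonumber\\
&=2(D_m\psi)(U)+r_{1}(U)+r_{-1}(U).\label{push}
\end{align}

\medskip
\noindent\textbf{Step 3: integration.} Insert \eqref{split} into \eqref{weyl}. The $n$ terms of the first sum have equal integrals, and $\frac n{2^nn!}=\frac12\cdot\frac1{2^{n-1}(n-1)!}$. By \eqref{push}, the first sum contributes $Z_{k-2}[D_m\psi]$ together with the integrals of $\frac12\rho(U)r_s(U)$. By \eqref{addone} and the sentence after it,
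\[
\tfrac12\rho(U)\,r_s(U)=\begin{cases}\kappa_s\,\rho(U+[s])\,(I_s\psi)(U+[s]),&s\notin U_0,\\0,&s\in U_0.\end{cases}
\]
So these integrals give the part of $\kappa_sZ_{k-1}[I_s\psi]$ that comes from the components whose label contains $s$. The second sum in \eqref{split} gives the part that comes from the components whose label does not contain $s$. Adding them proves Proposition \ref{DS}.\qed

\subsection{An example}\label{s:ex}

\begin{Example}
Take type $C$ with $N=0$, $k=2$ and $m=1$, and let $\psi=\tau$ be the trace. Then
\[
C_1=v^{-1}(1-q_1)(1-q_2)\,\tau,\qquad\kappa_{1,s}=\frac s{2v},\qquad Z_1[I_s\tau]=\frac s{(1-q_1)(1-q_2)}.
\]
Also $D_1\tau=0$, since the function to be expanded is $O(w^{-2})$. The right side of \eqref{DSeq} therefore comes entirely from $O(1)$, and we get $Z_2[\tau^2]=(1-q_1)^{-2}(1-q_2)^{-2}$. To check this directly, note that $\tau$ vanishes on reflections. With $z=w^2$,
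\begin{align*}
Z_2[\tau^2]&=\frac{1-q_1q_2}{2(1-q_1)(1-q_2)}\oint\frac{2+z+z^{-1}}{\e([q_1]\pr z)\,\e([q_2]\pr z)}\frac{dz}{2\pi\sqrt{-1}\,z}\\
&=\frac{1-q_1q_2}{2(1-q_1)(1-q_2)}\cdot\frac{2(1+q_1q_2)+2(q_1+q_2)}{(1-q_1^2)(1-q_2^2)(1-q_1q_2)}=\frac1{(1-q_1)^2(1-q_2)^2}.
\end{align*}
\end{Example}

\subsection{Completeness of the identities}\label{s:unit}

Let $A\subset\CC(v)$ be the ring of rational functions regular at $v=1$.

\begin{Lemma}\label{unit}
For $k\ge1$ the elements $C_1,C_2,\dots$ generate the unit ideal of $A\otimes R_k$.
\end{Lemma}

\begin{proof}
Otherwise there is a homomorphism from $A\otimes R_k$ to an algebraically closed field $\mathbb K\supset\CC$ that kills every $C_m$. The prime ideals of $A$ are $(v-1)$ and $(0)$, so the image of $v$ is either $1$ or transcendental over $\CC$. The homomorphism factors through one component $V_0$. The Laurent polynomials in $w_1,\dots,w_n$ are integral over the invariant ones, so it is evaluation at some $V$ of the form \eqref{Vform} with $w_i\in\mathbb K^*$. Since $k\ge1$, we have $V\ne0$.

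Expand \eqref{y} at $x=0$ as $y_V=\sum_{j\ge-N}u_jx^j$. Then $0=C_m(V)=u_m-u_{-m}$, so $u_m=0$ for $m>N$, and $y_V$ is a Laurent polynomial. This means that all coefficients of
\begin{equation}\label{effective}
\sum_\alpha\pr{a_\alpha}+(\pr q-\pr v)V\in\ZZ[\mathbb K^*]
\end{equation}
are nonnegative. Choose $z_0\in V$ and consider the coset $z_0q^\ZZ v^\ZZ$. In both cases $q^\ZZ v^\ZZ\cap\CC^*=q^\ZZ$. So by \eqref{generic} this coset contains at most one of the $2N$ numbers $a_\alpha^{\pm1}$.

Suppose $v$ is transcendental. Among the elements $z_0q^iv^j$ of $V$, choose $z'$ with $j$ maximal and $z''$ with $j$ minimal. The two distinct points $vz'$ and $z''/v$ have negative coefficients in $(\pr q-\pr v)V$. At least one of them keeps a negative coefficient in \eqref{effective}, a contradiction.

Suppose $v=1$. Let $n_j$ be the multiplicity of $z_0q^j$ in $V$, and let $j_0\le j_1$ be the least and greatest $j$ with $n_j>0$. The coefficients of \eqref{effective} at $z_0q^{j_0},\dots,z_0q^{j_1}$ add up to at most
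\[
1+\sum_{j=j_0}^{j_1}(n_{j-1}-2n_j+n_{j+1})=1-n_{j_0}-n_{j_1}<0,
\]
again a contradiction.
\end{proof}

\section{Unrefined partition functions}

\subsection{The fixed point weights}\label{s:weights}

Put $\partial=[p]-[p^{-1}]$ and $\Delta=\partial^2=\pr q-2$. Multiplication by $\partial$ is injective, as $p$ has infinite order. For $E\in\ZZ[\CC^*]$ let
\[
E^{(2)}=\sum_zE_z[z^2],\qquad\e'(E)=\prod_{z\ne1}(1-z)^{E_z}.
\]
The map $\e'$ is a homomorphism to $\CC^*$. Since $S^2V$ and $\wedge^2V$ equal $\frac12(V^2\pm V^{(2)})$, we have
\begin{equation}\label{Tform}
T(V)=\tfrac12(\partial V)^2\pm\tfrac12(\pr q+2)V^{(2)}+WV,
\end{equation}
with the upper sign in type $C$ and the lower sign in type $BD$.

\begin{Lemma}\label{trivial}
Let $V$ be given by \eqref{Vfixed}, where in type $C$ the partitions $\nu^\pm$ need not be strict. Let $\mu_{s,n}$ be the multiplicity of the part $n$ in $\nu^s$. Then the coefficient of $[1]$ in $T(V)$ is $-\sum_{s,n}\mu_{s,n}(\mu_{s,n}-1)$. In particular it vanishes for $V\in\F_k$.
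\end{Lemma}

\begin{proof}
Inversion changes the sign of $\partial V$, so the coefficient of $[1]$ in $(\partial V)^2$ is $-\sum_z(\partial V)_z^2$. By \eqref{generic}, the contributions of the $N+2$ partitions can be computed separately.

Let $\lambda^\alpha$ have $d$ diagonal boxes. A diagonal hook with arm $b$ and leg $c$ contributes $[a_\alpha p^{2c+1}]-[a_\alpha p^{-2b-1}]$ to $\partial V$, minus the image of this element under inversion. So $\lambda^\alpha$ contributes $4d$ distinct terms with coefficients $\pm1$. Its contributions to the coefficient of $[1]$ in the three terms of \eqref{Tform} are $-2d$, $0$ and $2d$.

A string of length $n$ and sign $s$ contributes $[sp^n]-[sp^{-n}]$ to $\partial V$. It contributes $[q^{n-1}]+[q^{n-3}]+\dots+[q^{1-n}]$ to $V^{(2)}$, and hence $1$ to the coefficient of $[1]$ in $\frac12(\pr q+2)V^{(2)}$, for either parity of $n$. So the strings contribute $-\sum\mu_{s,n}^2$, $\sum\mu_{s,n}$ and $0$ to the three terms.
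\end{proof}

For the rest of this subsection $v=1$. Put $S(V)=W+\Delta V$, so that $Y_V(x)=\e([x]S(V))$, and put
\[
\Phi_U(w)=\frac{\gamma(w)}{Y_U(1/w)}.
\]
Since $S(V)$ is invariant under inversion, the order of $Y_V$ at $z\in\CC^*$ is $S(V)_z$.

For $U\in\F_{k-2}$, $V\in\F_k$ and $z\neq\pm1$, we write $U\xrightarrow{z}V$ if $V$ is obtained from $U$ by one of the following moves:
\begin{itemize}
\item a box $(i,j)$ is added to $\lambda^\alpha$, and $z=(a_\alpha q^{i-j})^{\pm1}$;
\item a part $j-1\geq1$ of $\nu^s$ is replaced by $j+1$, and $z=sp^{\pm j}$;
\item a new part $2$ is added to $\nu^s$, and $z=sp^{\pm1}$.
\end{itemize}
In each case $V=U+\pr z$ as multisets.

\begin{Lemma}\label{moves}
Let $z\in\CC^*\setminus\{\pm1\}$, $V\in\F_k$ and $U\in\F_{k-2}$. The function $Y_V$ has a pole at $z$ exactly when there is a move into $V$ with label $z$. The function $\Phi_U$ has a pole at $z$ exactly when there is a move out of $U$ with label $z$. In both cases the move is unique and the pole is simple. If $U\xrightarrow zV$, then
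\begin{equation}\label{resid}
\omega(V)\Res_{x=z}Y_V(x)\frac{dx}x=-\,\omega(U)\Res_{w=z}\Phi_U(w)\frac{dw}w.
\end{equation}
\end{Lemma}

\begin{proof}
Telescoping along the rows of each $\lambda^\alpha$ and along each string gives
\[
S(V)=\chi+\sum_\alpha\Bigl(\sum_{\text{addable}}\pr{a_\alpha q^{i-j}}-\sum_{\text{removable}}\pr{a_\alpha q^{i-j}}\Bigr)+\sum_s\sum_{n\in\nu^s}\bigl(\pr{sp^{n+1}}-\pr{sp^{n-1}}\bigr).
\]
The inner sums run over the addable and removable boxes $(i,j)$ of $\lambda^\alpha$, which have distinct values of $i-j$. In type $C$ we get, for $j\ge1$,
\begin{equation}\label{Scoef}
S(V)_{sp^{\pm j}}=\one(j-1\in\nu^s)-\one(j+1\in\nu^s),\qquad S(V)_s=-2\cdot\one(1\in\nu^s),
\end{equation}
where $0$ is never counted as a part. Away from $\pm1$, the only zeros or poles of $\gamma$ in $\CC^*$ are the four points $sp^{\pm1}$. They are simple poles in type $C$ and zeros in type $BD$. The assertions about poles follow.

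Let $U\xrightarrow zV$. Put $\Theta(w)=\pr q\pr{w^2}$ in type $C$ and $\Theta(w)=-2\pr{w^2}$ in type $BD$. Then $\gamma(w)=\e(\Delta[w^2]-\Theta(w))$. By \eqref{squares},
\[
T(V)-T(U)=\pr zS(U)+\Delta+\Theta(z),\qquad[z]S(V)=[z]S(U)+\Delta+\Delta[z^2].
\]
Subtracting, we obtain
\begin{equation}\label{char}
[z]S(V)-T(V)=\Gamma-T(U),\qquad\Gamma=\Delta[z^2]-\Theta(z)-[z^{-1}]S(U).
\end{equation}
The singular factor of $Y_V$ at $z$ is $(1-x/z)^{-1}$, so the residue on the left of \eqref{resid} is $-\e'([z]S(V))$. For the first two kinds of move, the singular factor of $\Phi_U$ is $(1-z/w)^{-1}$, the residue on the right is $\e'(\Gamma)$, and $\ell(\nu^\pm)$ do not change. For the third kind, the singular factor is $(1-z^2/w^2)^{-1}$, the residue is $\frac12\e'(\Gamma)$, and $\ell(\nu^s)$ increases by one. In all cases \eqref{resid} follows by applying $\e'$ to \eqref{char}.
\end{proof}

\subsection{The fixed point formula}\label{s:main}

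\begin{Proposition}\label{sumDS}
The functionals $\mathcal Z_k[\psi]=\sum_{V\in\F_k}\omega(V)\psi(V)$ satisfy the identities \eqref{DSeq} with $v=1$.
\end{Proposition}

\begin{proof}
Write $h=h_m$ and $\kappa_s=\kappa_{m,s}|_{v=1}$. Under inversion $hY_V$ is odd, and at $v=1$ the function $\gamma$ is even. Hence $h\Phi_U=\gamma\,hY_U/(Y_U(w)Y_U(1/w))$ is odd too. As in Step 1 of subsection \ref{s:proof}, the residues at $0$ and $\infty$ agree, and so
\[
C_m(V)=-\frac12\sum_{z\in\CC^*}\Res_{x=z}hY_V\frac{dx}x,\qquad(D_m\psi)(U)=\frac12\sum_{z\in\CC^*}\Res_{w=z}h\,\Phi_U\,\psi(U+\pr w)\frac{dw}w.
\]
By Lemma \ref{moves}, the terms with $z\ne\pm1$ cancel in the difference $\mathcal Z_k[C_m\psi]-\mathcal Z_{k-2}[D_m\psi]$.

In type $BD$ there are no terms with $z=\pm1$. Indeed $Y_V$ and $Y_U$ have order $0$ or $1$ at these points, while $\gamma$ has a double zero. This finishes that case.

In type $C$, write $h=(1-x^2)\tilde h$, so that $\kappa_s=\tilde h(s)/2$. Let $X$ be a tuple with $1\notin\nu^s$, and let $X+[s]$ be the tuple obtained by adding the part $1$ to $\nu^s$. By \eqref{Scoef}, $Y_X(s)$ is finite and nonzero. Since $T(X+[s])-T(X)=[s]S(X)+\pr q$,
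\begin{equation}\label{one}
\omega(X+[s])=\frac{\omega(X)}{2\,\e(\pr q)\,Y_X(s)},\qquad Y_{X+[s]}(x)=Y_X(x)\frac{\e([sx]\pr q)}{(1-sx)^2}.
\end{equation}
The form $hY_V\,dx/x$ has a pole at $s$ only if $V=X+[s]$ for such an $X\in\F_{k-1}$. Its residue is then $-2\tilde h(s)Y_X(s)\e(\pr q)$. By \eqref{one}, the point $s$ contributes
\[
\kappa_s\sum_{X\in\F_{k-1},\ 1\notin\nu^s}\omega(X)\,\psi(X+[s])
\]
to $\mathcal Z_k[C_m\psi]$. The form $h\Phi_U\,dw/w$ has a pole at $s$ only if $1$ is not a part of the partition $\nu^s$ of $U$. This pole is simple, with residue $-\tilde h(s)/(2\e(\pr q)Y_U(s))$. Apply \eqref{one} to $U$ and rename $U+[s]$ as $X$. We find that $s$ contributes
\[
-\kappa_s\sum_{X\in\F_{k-1},\ 1\in\nu^s}\omega(X)\,\psi(X+[s])
\]
to $\mathcal Z_{k-2}[D_m\psi]$. The difference of the two contributions is $\kappa_s\mathcal Z_{k-1}[I_s\psi]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
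Extend $Z_k$, $D_m$ and $I_s$ to $A\otimes R_k$ by $A$-linearity, with $Z_k$ taking values in the germs of meromorphic functions at $v=0$. Then \eqref{DSeq} still holds. We show by induction on $k$ that for all $\psi\in A\otimes R_k$,
\[
Z_k[\psi]\in A\qquad\text{and}\qquad Z_k[\psi]\big|_{v=1}=\mathcal Z_k\bigl[\psi|_{v=1}\bigr].
\]
For $k=0$ both functionals are evaluation at $V=0$. For $k\ge1$, Lemma \ref{unit} gives a finite sum $1=\sum_m\phi_mC_m$ with $\phi_m\in A\otimes R_k$. By Proposition \ref{DS},
\[
Z_k[\psi]=\sum_m\Bigl(Z_{k-2}[D_m(\phi_m\psi)]+\sum_s\kappa_{m,s}Z_{k-1}[I_s(\phi_m\psi)]\Bigr).
\]
By induction the right side lies in $A$, and its value at $v=1$ is the same expression with $\mathcal Z$ in place of $Z$. By Proposition \ref{sumDS} this value is $\sum_m\mathcal Z_k[(\phi_mC_m\psi)|_{v=1}]=\mathcal Z_k[\psi|_{v=1}]$.
\end{proof}

\subsection{The coefficients of Nawata and Zhu}\label{s:NZ}

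\begin{proof}[Proof of Theorem \ref{NZthm}]
Fix $\delta_\pm$. We show that the corresponding term equals the sum of $\omega(V)\psi(V)$ over those $V\in\F_k$ in which $\nu^s$ has $\delta_s$ odd parts modulo $2$, for both signs $s$. The theorem then follows from Theorem \ref{main}.

\medskip
\noindent\textbf{Step 1: from partitions to strings.} Each entry of \eqref{frozen} has the form $a=sp^r$ with $r\in\{0,1,2\}$. Let $\lambda$ be the partition attached to it. Put
\[
V_\lambda=\one(r=2)[s]+\sum_{(i,j)\in\lambda}\pr{aq^{i-j}},\qquad x_i=r+2i-1-2\lambda_i,\qquad X=\{x_1<x_2<\cdots\}.
\]
The four multisets $V_\lambda$, together with the terms from $\lambda^1,\dots,\lambda^N$, add up to $V:=V_0+U_{\vec\lambda}$. Let $P$ be the set of positive integers congruent to $r+1$ modulo $2$, and put
\[
H=P\setminus X,\qquad L=P\cap(-X),\qquad\theta(n)=[sp^n]-[sp^{-n}].
\]
Row $i$ of $\lambda$ contributes $\theta(r+2i-1)-\theta(x_i)$ to $\partial V_\lambda$, and $\partial[s]=\theta(1)$. Since $\theta(-n)=-\theta(n)$,
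\[
\partial V_\lambda=\sum_{n\in H}\theta(n)+\sum_{n\in L}\theta(n).
\]
So $V_\lambda$ is a sum of strings of sign $s$, one for each length in $H$ and one for each length in $L$. Thus $V$ has the form \eqref{Vfixed}. The entry $sp$ of \eqref{frozen} supplies the even parts of $\nu^s$, and the entry $sq^{\delta_s}$ supplies the odd parts. The $\nu^\pm$ are strict exactly when $H\cap L=\emptyset$ for all four entries.

\medskip
\noindent\textbf{Step 2: the weights.} Write $U=U_{\vec\lambda}$, and write $T^{SO}$ for the character \eqref{omega} of $SO(2N+8)$, keeping $T$ for that of $Sp(N)$. At the point \eqref{frozen},
\[
\sum_{\alpha>N}\pr{a_\alpha}=(1+[-1])(\pr p+2)+\Delta V_0.
\]
Hence \eqref{Tform} gives
\begin{equation}\label{compare}
T(V)-T(V_0)-T^{SO}(U)=E^{(2)}-(1+[-1])E,\qquad E=(\pr p+2)U.
\end{equation}
The coefficient of $[1]$ vanishes on the right and in $T(V_0)$. It is therefore the same in $T^{SO}(U)$ as in $T(V)$.

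Before specialization, $T^{SO}(U)$ is a combination of nontrivial monomials $a_\alpha^{\pm1}a_\beta^{\pm1}q^j$. The only ones that become $1$ at \eqref{frozen} are $(a_\alpha^2q^{-r})^{\pm1}$ with $\alpha>N$. These two monomials have the same multiplicity, which depends only on $\lambda^\alpha$ and $r$. Taking the other partitions empty and using Lemma \ref{trivial}, we see that this multiplicity is $-|H\cap L|$. So $\omega^{SO}_{\vec\lambda}$ is regular at \eqref{frozen}. It vanishes there unless $V\in\F_k$, in which case it equals $1/\e(T^{SO}(U))$ for the specialized character.

Suppose that $V\in\F_k$. The number $\e'([z^2]-[z]-[-z])$ is $1$ for $z\ne\pm1$ and $\frac12$ for $z=\pm1$. An even string of sign $s$ contains $sp$ once, and an odd one contains $s$ once. So $E_s=2U_{sp}+2U_s=2(\ell(\nu^s)-\delta_s)$. Applying $\e'$ to \eqref{compare} now gives
\begin{equation}\label{ratio}
\omega(V)=2^{\ell(\nu^+)+\ell(\nu^-)-\delta_+-\delta_-}\,\omega(V_0)\,\omega^{SO}_{\vec\lambda}.
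\end{equation}

\medskip
\noindent\textbf{Step 3: counting.} Let $m=|X\setminus P|=\#\{i:x_i\le0\}$. This is the integer $m$ of \eqref{coeff}. By the usual correspondence between partitions and Maya diagrams, $\lambda\mapsto X$ is a bijection onto the sets of integers congruent to $r+1$ modulo $2$ for which $m$ is finite and $|H|=m+\one(r=2)$. We have $|L|=m$, except that $|L|=m-1$ when $r=1$ and $0\in X$.

Fix a finite set $\Pi\subset P$. A partition with $H\sqcup L=\Pi$ exists only if $|\Pi|$ is as in the following table. It is then determined by an arbitrary choice of a subset $H\subset\Pi$ of the right size.
\[
\begin{array}{c|c|c|c}
r&|\Pi|&\text{number of }\lambda&2^{|\Pi|-\one(r=2)}\\ \hline
0\text{ or }1&2m&\binom{2m}m&4^m\\[2pt]
1&2m-1&\binom{2m-1}m=\frac12\binom{2m}m&\frac12\cdot4^m\\[2pt]
2&2m+1&\binom{2m+1}m&4^m
\end{array}
\]
The conditions on $|\Pi|$ say exactly that $\nu^s$ has $\delta_s$ odd parts modulo $2$. In each row, the sum of $c(\lambda,a)$ over the partitions counted is the entry in the last column. The product of these entries over the four values of $a$ is the power of $2$ in \eqref{ratio}. Hence the tuples $\vec\lambda$ that give a fixed $V\in\F_k$ contribute $\omega(V)\psi(V)$ in total.
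\end{proof}

\begin{Remark}\label{dictionary}
To recover the notation of \cite{NZ}, write $U_{\vec\lambda}=K+K^*$, where $K=\sum_\alpha\sum_{(i,j)\in\lambda^\alpha}[a_\alpha q^{i-j}]$ and $*$ is inversion, and let $\mathsf a=\sum_\alpha[a_\alpha]$. Then
\[
T^{SO}=(\Delta KK^*+\mathsf aK^*+\mathsf a^*K)+T'+T'^*,\qquad T'=\Delta\wedge^2K-2K^{(2)}+\mathsf aK.
\]
The bracket is the tangent character for $U(N+4)$ and gives the Nekrasov factors in \cite[(2.9)]{NZ}. The terms $T'+T'^*$ give the other factors. For $m\ge1$ we have $4^m/\binom{2m}m=2^{2m-1}/\binom{2m-1}{m-1}$, which is how the first coefficient is written there. Their $Z^k_\pm$ is $(-1)^{(N+1)k}Z_k[1\pm\det]$ at $v=1$, and their four prefactors are the numbers $2(-1)^{(N+1)k}\omega(V_0)$. The overall sign comes from their use of hyperbolic sines, and can be absorbed in the instanton counting parameter.
\end{Remark}

\subsection{The four-dimensional limit and convergence}\label{s:app}

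Put $q_i=\exp(-\epsilon_i)$ and $a_\alpha=\exp(-\sigma_\alpha)$. The four-dimensional partition function $Z_k^{4d}$ of $Sp(N)$ is the homogeneous component of degree $-2k(N+1)$ in the expansion of $Z_k[1]$ at $\epsilon=\sigma=0$. The following corollary evaluates it in the unrefined case left open in \cite{MW}.

\begin{Corollary}
Let $N\ge1$, $\epsilon_1=-\epsilon_2=\hbar$ and $p=\exp(-\hbar/2)$. For $V\in\F_k$ with $\nu^-=\emptyset$, write $T(V)=\sum_tn_t(V)[\exp(-t)]$, where $t$ runs over nonzero linear forms in $\hbar,\sigma_1,\dots,\sigma_N$. Then
\[
Z_k^{4d}=\sum_{V\in\F_k,\ \nu^-=\emptyset}2^{-\ell(\nu^+)}\prod_tt^{-n_t(V)}.
\]
\end{Corollary}

\begin{proof}
By Molien's formula, $Z_k[1]$ is an alternating sum of characters of modules of covariants. These are finitely generated over the finitely generated ring of invariants. So $Z_k[1]=f/\prod_i(1-v^{d_i}\xi_i)$, where $f$ is a Laurent polynomial in $v,q,a$, the $d_i$ are positive, and the $\xi_i$ are monomials in $q,a$. If exactly $j$ of the $\xi_i$ are trivial, Theorem \ref{main} for very general $q,a$ shows that $(1-v)^j$ divides $f$. Near the origin, $Z_k[1]$ is therefore a holomorphic function divided by linear forms, none of them proportional to $\epsilon_1+\epsilon_2$. So taking homogeneous components commutes with restriction to $\epsilon_1+\epsilon_2=0$.

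It remains to expand $\omega(V)$. The character $T(V)$ has rank $2k(N+1)$ and does not contain $[1]$. Let $V^-$ be the part of $V$ that comes from $\nu^-$. The weights of $T(V)$ of the form $-\exp(-t)$ make up $\Delta V^-(V-V^-)+WV^-$, which has rank $2N|\nu^-|$. So the expansion of $\omega(V)$ starts in degree $-2k(N+1)+2N|\nu^-|$. Only $\nu^-=\emptyset$ contributes, with the stated leading term.
\end{proof}

\begin{Example}
Take $N=1$, $k=3$, $\hbar=1$ and $\sigma_1=\sigma$. The pairs $(\lambda^1,\nu^+)$ are $(\emptyset,(3))$, $(\emptyset,(2,1))$ and $((1),(1))$. They give
\[
\frac1{72\sigma^2(\sigma^2-1)^2}+\frac1{9\sigma^2(4\sigma^2-1)^2}+\frac1{8(\sigma^2-1)^2(4\sigma^2-1)^2}=\frac{8\sigma^4-5\sigma^2+3}{24\sigma^2(\sigma^2-1)^2(4\sigma^2-1)^2},
\]
which is the three-instanton coefficient of $SU(2)$.
\end{Example}

For unitary gauge groups the convergence of the instanton series is studied in \cite{FM,LeF}. Theorem \ref{main} gives a short proof for the other classical groups in the unrefined case. Up to normalization, $N_f$ fundamental hypermultiplets with masses $m_1,\dots,m_{N_f}\in\CC^*$ correspond to the insertion $\psi_{\rm mat}(V)=\prod_j\e([m_j]V)$.

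\begin{Corollary}
Assume \eqref{generic} and $|q|\ne1$. Put $N_*=2N+4$ for $Sp(N)$ and $N_*=M-4$ for $SO(M)$. The series $\sum_kQ^kZ_k[\psi_{\rm mat}]|_{v=1}$ has positive radius of convergence if $N_f\le N_*$, and is entire if $N_f<N_*$.
\end{Corollary}

\begin{proof}
Put $\|E\|=\sum_z|E_z|$ and $\mathcal L(E)=\sum_zE_z\max(\log|z|,0)$. All estimates below are uniform in $k$ and $V\in\F_k$. The numbers of strings and of diagonal boxes are $O(\sqrt k)$. So $\|\partial V\|=O(\sqrt k)$ by the proof of Lemma \ref{trivial}, and $\|T(V)\|=O(k)$ by \eqref{Tform}.

The weights of $T(V)$ are different from $1$ and lie in a fixed finite union of cosets of $q^\ZZ$. As $|q|\neq1$, such points satisfy $\log|1-z|=\max(\log|z|,0)+O(1)$. Hence $\log|\e(T(V))|=\mathcal L(T(V))+O(k)$.

The function $\max(t,0)$ is convex and $V^2$ has nonnegative coefficients, so $\mathcal L(\Delta V^2)\ge0$. Also $\mathcal L(V^{(2)})=2\mathcal L(V)$, and $\mathcal L([z]E)=\mathcal L(E)+O(\|E\|)$ for fixed $z$. Thus \eqref{Tform} gives $\mathcal L(T(V))\ge N_*\mathcal L(V)-O(k)$. Since $\log|\psi_{\rm mat}(V)|\le N_f\,\mathcal L(V)+O(k)$, we obtain
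\[
\log|\omega(V)\psi_{\rm mat}(V)|\le-(N_*-N_f)\,\mathcal L(V)+O(k).
\]
As $\mathcal L(V)\ge0$ and $|\F_k|\le\exp(O(\sqrt k))$, the first claim follows.

Every multiplicity of $V$ is at most $\|\partial V\|=O(\sqrt k)$. So for some $\eta>0$ and all large $k$, at least half of the elements $z$ of $V$ satisfy $\bigl|\log|z|\bigr|\ge\eta\sqrt k$. Since $V$ is invariant under inversion, $\mathcal L(V)\ge\eta k^{3/2}/4$. This gives the second claim.
\end{proof}

\end{document}
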